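# A short proof of the Papadima–Suciu theorem on Chen Lie algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Papadima and Suciu proved that if $G$ is a 1-formal group with holonomy Lie algebra $\mathfrak h$, then $\operatorname{gr}(G/G^{(i)})\otimes\mathbb Q\cong\mathfrak h/\mathfrak h^{(i)}$ for all $i$. Their proof first computes the Malcev completion of $G/G^{(i)}$. We give a one-page proof that avoids this computation: each of the two Lie algebras maps onto the other. The argument uses no structure theory of nilpotent groups, and it does not use the theorems of Quillen and Sullivan on $\operatorname{gr}(G)\otimes\mathbb Q$.

## 1. Introduction

### Definitions and statement

For a group $G$, write $(a,b)=aba^{-1}b^{-1}$. The lower central series is $\Gamma_1G=G$, $\Gamma_{k+1}G=(\Gamma_kG,G)$. The derived series is $G^{(0)}=G$, $G^{(i+1)}=(G^{(i)},G^{(i)})$, and $G'=G^{(1)}$. We use the same notation for the derived series of a Lie algebra. The commutator makes
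$$\operatorname{gr}G=\bigoplus_{k\ge1}\Gamma_kG/\Gamma_{k+1}G$$
a graded Lie ring generated in degree one. Put $\operatorname{gr}_{\mathbb Q}G=\operatorname{gr}G\otimes\mathbb Q$.

Let $G$ be finitely generated, let $V=H_1(G;\mathbb Q)$, and let $\partial\colon H_2(G;\mathbb Q)\to\bigwedge^2V$ be dual to the cup product. Identify $u\wedge v$ with $[u,v]$ in the free Lie algebra $\operatorname{Lie}(V)$. The *holonomy Lie algebra* of $G$ is
$$\mathfrak h=\operatorname{Lie}(V)/\operatorname{ideal}(\operatorname{im}\partial).$$
It is graded by bracket length, generated by $\mathfrak h_1=V$, and finite-dimensional in each degree.

For a graded rational Lie algebra $\mathfrak s=\bigoplus_{k\ge1}\mathfrak s_k$, put $\widehat{\mathfrak s}=\prod_{k\ge1}\mathfrak s_k$, and write $x_k$ for the degree $k$ component of $x\in\widehat{\mathfrak s}$. The group $\exp\widehat{\mathfrak s}$ is the set $\widehat{\mathfrak s}$ with the Campbell–Hausdorff product. Its identity is $0$, the inverse of $x$ is $-x$, and
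$$x\cdot y=x+y+\tfrac12[x,y]+\cdots,\qquad (x,y)=[x,y]+\cdots. \tag{1}$$
The dots stand for rational multiples of iterated brackets in $x$ and $y$ of length at least three. The second formula follows from the first. Graded subalgebras give subgroups, and maps of graded Lie algebras give group homomorphisms.

The Malcev completion of $G$ is a homomorphism $G\to\exp L$, where $L=F_1L\supset F_2L\supset\cdots$ is a complete filtered Lie algebra and $\exp L$ is defined by the same product. Its first stage $G\to L/F_2L$ is the canonical map $G\to(G/G')\otimes\mathbb Q$. (The full definition is recalled in §3.3.) The group $G$ is *1-formal* if $L\cong\widehat{\mathfrak h}$ as filtered Lie algebras [PS, Definition 4.1]. We need only the following immediate consequence.

> **(F)** There is a homomorphism $\rho\colon G\to\exp\widehat{\mathfrak h}$ such that the components $\rho(g)_1$, for $g\in G$, span $\mathfrak h_1$.

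**Theorem 1** (Papadima–Suciu). *Let $G$ be a finitely generated 1-formal group. For every $i\ge1$, the identity of $V$ extends to an isomorphism of graded Lie algebras*
$$\Psi\colon\ \mathfrak h/\mathfrak h^{(i)}\longrightarrow\operatorname{gr}_{\mathbb Q}\bigl(G/G^{(i)}\bigr).$$

### Previous proofs

The groups $\operatorname{gr}_k(G/G^{(2)})$ were introduced by Chen [C]. Theorem 1, for finitely presented $G$, is the main result of Papadima and Suciu [PS, Theorem 4.2]. It is an analogue of Sullivan's isomorphism $\mathfrak h\cong\operatorname{gr}_{\mathbb Q}G$ [Sul].

Their proof first shows that the Malcev Lie algebra of $G/G^{(i)}$ is $L/\overline{L^{(i)}}$ [PS, Theorem 3.5]. This is done by verifying a universal property, using:

- the Zassenhaus inversion formula, which writes Lie brackets as products of group commutators [L];
- the equivalence between nilpotent rational Lie algebras and uniquely divisible nilpotent groups, together with Quillen's criterion for recognizing Malcev completions [Q2];
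- the theorem of Hilton, Mislin and Roitberg that localization of nilpotent groups is compatible with the lower central series [HMR].

They then apply to $G/G^{(i)}$ Quillen's theorem that a group and its Malcev Lie algebra have the same rational associated graded Lie algebra [Q1, Q2]. Finally, they identify the associated graded Lie algebra of $L/\overline{L^{(i)}}$.

Suciu and Wang [SW1, SW2] extended the theorem to finitely generated groups, to all fields of characteristic zero, and to filtered-formal groups. Their proof also rests on [PS, Theorem 3.5]. For $i=2$ there are related comparison theorems for completed Alexander invariants, due to Dimca, Papadima and Suciu [DPS, §5] and recently to Suciu [S]. These too go through Malcev theory. The proof in [PS], with its variant in [SW1], is the simplest earlier proof that I know.

### What is new

We prove Theorem 1 without [PS, Theorem 3.5], without the three inputs listed above, and without the isomorphisms of Quillen and Sullivan.

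The reason is that two easy statements about solvability suffice. Passing from a group to its graded Lie algebra does not increase derived length, and this gives a surjection $\Psi$. Passing from a graded Lie algebra to its exponential group does not increase derived length either, and this gives a surjection in the opposite direction. A dimension count finishes the proof.

Each of the four steps below is elementary and known. Step 1 is a classical surjection (see [MP]). Step 2 is [PS, Proposition 5.3], which enters that paper only after its main theorem has been proved. Step 3 is a form of [PS, Lemma 3.1], and Step 4 is Lazard's leading-term construction [L]. The new observation is that these steps alone prove the theorem. We prove all four. Beyond the definitions above, we use only two textbook facts about surfaces, both in Step 1.

Section 2 is the whole proof. Section 3 recovers the integral and filtered-formal versions, and gives an independent short proof of [PS, Theorem 3.5].

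## 2. Proof of Theorem 1

Fix $i$, and put $S=G/G^{(i)}$ and $\mathfrak s=\mathfrak h/\mathfrak h^{(i)}$. Each $\mathfrak h^{(j)}$ is a graded ideal. So $\mathfrak s$ is graded, generated in degree one, and finite-dimensional in each degree.

**Step 1. The identity of $V$ extends to a surjection $\mathfrak h\to\operatorname{gr}_{\mathbb Q}G$.**

It extends to a surjection $\operatorname{Lie}(V)\to\operatorname{gr}_{\mathbb Q}G$, and we must check that this kills $\operatorname{im}\partial$. The second homology of $G$ is spanned by classes $f_*[\Sigma]$, where $f\colon\Sigma\to K(G,1)$ is a map from a closed connected oriented surface [H, §2.1]. Let $a_j,b_j\in G$ be the images of the standard generators of $\pi_1\Sigma$, and let $\bar a_j,\bar b_j$ be their classes in $V$. The formula for the cup product on a surface [H, Example 3.7] gives
$$\partial f_*[\Sigma]=\pm\sum_j[\bar a_j,\bar b_j].$$
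This vanishes in $\operatorname{gr}_{\mathbb Q}G$, because $\prod_j(a_j,b_j)=1$ in $G$.

**Step 2. This surjection induces a surjection $\Psi\colon\mathfrak s\to\operatorname{gr}_{\mathbb Q}S$.**

Compose it with the surjection $\operatorname{gr}_{\mathbb Q}G\to\operatorname{gr}_{\mathbb Q}S$. It suffices to show that $(\operatorname{gr}_{\mathbb Q}S)^{(i)}=0$. The bracket is induced by the commutator. Hence, by induction on $j$, the degree $k$ part of $(\operatorname{gr}_{\mathbb Q}S)^{(j)}$ lies in the span of the classes of elements of $S^{(j)}\cap\Gamma_kS$, for every $k$. Since $S^{(i)}=1$, the claim follows.

**Step 3. The homomorphism $\rho$ of (F) induces a homomorphism $\sigma\colon S\to\exp\widehat{\mathfrak s}$.**

If all components of $x,y\in\widehat{\mathfrak h}$ lie in $\mathfrak h^{(j)}$, then by (1) all components of $(x,y)$ lie in $\mathfrak h^{(j+1)}$. By induction on $j$, it follows that $\rho(G^{(j)})$ lies in the subgroup $\exp\widehat{\mathfrak h^{(j)}}$. So the composite $G\to\exp\widehat{\mathfrak h}\to\exp\widehat{\mathfrak s}$ kills $G^{(i)}$.

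**Step 4. The leading terms of $\sigma$ give a surjection $\Phi\colon\operatorname{gr}_{\mathbb Q}S\to\mathfrak s$.**

Put $F_k=\prod_{j\ge k}\mathfrak s_j$. A nonzero iterated bracket in $x$ and $y$ of length at least two involves both $x$ and $y$. So for $x\in F_k$ and $y\in F_l$, (1) gives
$$x\cdot y\equiv x+y\pmod{F_{k+l}},\qquad (x,y)\equiv[x_k,y_l]\pmod{F_{k+l+1}}. \tag{2}$$
Thus the $F_k$ are subgroups with $(F_k,F_1)\subset F_{k+1}$, and so $\sigma(\Gamma_kS)\subset F_k$ for all $k$. The maps
$$\Gamma_kS\to\mathfrak s_k,\qquad g\mapsto\sigma(g)_k,$$
therefore vanish on $\Gamma_{k+1}S$. By (2), they send products to sums and commutators to brackets. So they define a map of graded Lie algebras $\Phi\colon\operatorname{gr}_{\mathbb Q}S\to\mathfrak s$. Its image contains $\mathfrak s_1$ by (F), and $\mathfrak s_1$ generates $\mathfrak s$. Hence $\Phi$ is onto.

**Conclusion.** In each degree, $\Phi\Psi$ is a surjective endomorphism of the finite-dimensional space $\mathfrak s_k$, so it is injective. Hence the surjection $\Psi$ is injective. ∎

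## 3. Complements

Nothing in this section is needed for Theorem 1.

### 3.1. The integral version

Suppose that $H_1(G;\mathbb Z)$ is torsion-free. Using integer coefficients in the definition of $\mathfrak h$ gives a Lie ring $\mathfrak h_{\mathbb Z}$ with $\mathfrak h_{\mathbb Z}\otimes\mathbb Q=\mathfrak h$. We recover the second theorem in the introduction of [PS].

**Corollary 2.** *Let $G$ be finitely generated and 1-formal, with torsion-free abelianization. If $\mathfrak h_{\mathbb Z}/\mathfrak h_{\mathbb Z}^{(i)}$ is torsion-free, then the identity of $H_1(G;\mathbb Z)$ extends to an isomorphism of graded Lie rings $\mathfrak h_{\mathbb Z}/\mathfrak h_{\mathbb Z}^{(i)}\to\operatorname{gr}(G/G^{(i)})$.*

*Proof.* Steps 1 and 2 hold verbatim over $\mathbb Z$, so the map exists and is onto. Its rationalization is the isomorphism $\Psi$. Its kernel is therefore torsion, and hence zero. ∎

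### 3.2. The filtered-formal version

Let $\Bbbk$ be a field of characteristic zero, let $G$ be finitely generated, and put $\mathfrak g=\operatorname{gr}G\otimes\Bbbk$. The group $G$ is *filtered-formal* if its Malcev Lie algebra over $\Bbbk$ is isomorphic to $\widehat{\mathfrak g}$ as a filtered Lie algebra. We recover the isomorphism of [SW1].

**Corollary 3.** *If $G$ is filtered-formal, then the natural map $\mathfrak g/\mathfrak g^{(i)}\to\operatorname{gr}(G/G^{(i)})\otimes\Bbbk$ is an isomorphism for all $i\ge1$.*

*Proof.* Property (F) holds with $\mathfrak g$ in place of $\mathfrak h$. Repeat Section 2 over $\Bbbk$, replacing the surjection of Step 1 by the identity of $\mathfrak g$. ∎

### 3.3. The Malcev completion of a derived quotient

A *Malcev Lie algebra* is a rational Lie algebra $L$ with a complete, separated filtration $L=F_1L\supset F_2L\supset\cdots$ such that $[F_rL,F_sL]\subset F_{r+s}L$ and the associated graded Lie algebra is generated in degree one. The quotient of $L$ by a closed ideal is again a Malcev Lie algebra.

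A homomorphism $\rho\colon G\to\exp L$ induces homomorphisms $\rho_r\colon G/\Gamma_rG\to\exp(L/F_rL)$. It is a *Malcev completion* if each $\rho_r$ has the following universal property. For every nilpotent rational Lie algebra $M$, every homomorphism $G/\Gamma_rG\to\exp M$ equals $\varphi\circ\rho_r$ for a unique Lie algebra map $\varphi\colon L/F_rL\to M$. This is the Lie algebra form of [PS, Definition 2.3]. For $r=2$ it gives $L/F_2L=(G/G')\otimes\mathbb Q$, which is the fact behind (F).

**Theorem 4** ([PS, Theorem 3.5]). *Let $\rho\colon G\to\exp L$ be a Malcev completion of an arbitrary group, and let $K=\bigcap_r(L^{(i)}+F_rL)$ be the closure of $L^{(i)}$. Then $\rho$ induces a Malcev completion $G/G^{(i)}\to\exp(L/K)$.*

The standard device of polynomial interpolation replaces the inversion formula and the localization theory used in [PS]. Write $\langle N\rangle$ for the rational linear span of $N$.

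**Lemma 5.** *Let $A$ be a nilpotent rational Lie algebra and $N$ a subgroup of $\exp A$. Then $\langle N\rangle$ is a Lie subalgebra, and $\langle N\rangle'=\langle N'\rangle$.*

*Proof.* Let $x,y\in N$ and $n\in\mathbb Z$. The $n$th power of $x$ is $nx$, so $(nx,ny)\in N'$. By (1), $(nx,ny)$ is a polynomial in $n$ whose coefficient of $n^2$ is $[x,y]$. Modulo the subspace $\langle N'\rangle$, this polynomial vanishes at every integer, so its coefficients vanish. Thus $[x,y]\in\langle N'\rangle\subset\langle N\rangle$. Hence $\langle N\rangle$ is a subalgebra, and $\langle N\rangle'\subset\langle N'\rangle$.

Conversely, by (1), every commutator of elements of $N$ lies in $\langle N\rangle'$. This subalgebra is a subgroup, so it contains $N'$. ∎

*Proof of Theorem 4.* Fix $r$, put $A=L/F_rL$, and let $N$ be the image of $G$ in $\exp A$. The universal property gives a Lie algebra map $A\to\langle N\rangle$ that fixes $N$ pointwise. By uniqueness, its composite with the inclusion into $A$ is the identity. So $A=\langle N\rangle$, and repeated use of Lemma 5 gives
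$$A^{(i)}=\langle N^{(i)}\rangle.$$
Since this holds for every $r$, we have $\rho(G^{(i)})\subset K$, so the induced homomorphism exists. The same equality shows that a Lie algebra map $A\to M$ kills the image of $G^{(i)}$ if and only if it kills $A^{(i)}$. Hence $A/A^{(i)}=L/(K+F_rL)$ has the required universal property for $G/(G^{(i)}\,\Gamma_rG)$. ∎
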